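\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tp}{tp}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\I}{\mathsf I}
\newcommand{\D}{\mathsf D}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{question}{Question}

\title{Unsplittable classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise all unsplittable permutation classes: they are the unions of increasing sequences of record classes, each of which is specified by a finite table. We deduce that $\Av(\pi)$ is unsplittable exactly when $\pi$ is simple or is one of $132$, $213$, $231$, $312$. We also give explicit generators for the unsplittable classes with finitely many simple permutations.
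\end{abstract}

\section{Introduction}

One way to understand a permutation class is to colour its members with a bounded number of colours so that each colour lies in a smaller class. Such a colouring was used in \cite{CJS} to bound the number of $1324$-avoiding permutations. The classes on which this method must fail are called \emph{unsplittable}. Vatter's survey \cite{Vsurvey} asks which classes these are, and notes that the answer is not known even for principal classes.

Jel\'inek and Valtr \cite{JV} showed that $\Av(\pi)$ is unsplittable when $\pi$ is simple, and settled the case of sum- or skew-decomposable $\pi$. They also showed that unsplittable classes are $1$-amalgamable; Jel\'inek and Opler \cite{JO} refuted the converse. Vatter \cite{VEH} characterised the classes that split into monotone ones. The work closest to ours is that of Albert and Jel\'inek \cite{AJ}. They proved that the unsplittable proper subclasses of the class $\Sep$ of separable permutations are the iterated inflations of six particular classes. They asked what happens in the inflation closure of $2413$, or of $2413$ and $3142$, and whether their description of splittings by finitely many obstructions extends beyond $\Sep$.

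Here we remove the restriction to separable permutations. A \emph{record class} is obtained by placing all words over $\{1,\dots,k\}$ in the plane, so that the relative position of two words depends only on the left-to-right maxima of what follows their common prefix. Our main result, Theorem~\ref{thm-main}, is that an arbitrary class is unsplittable if and only if it is the union of an increasing sequence of record classes. Moreover, splittability over finitely many given finitely based classes is governed by a finite, computable list of obstructions (Theorem~\ref{thm-obs}). We use the characterisation to complete the classification of unsplittable principal classes (Theorem~\ref{thm-principal}). Finally, a separate short argument gives a sharper description for classes with finitely many simple permutations (Theorem~\ref{thm-simples}), which answers the question about $2413$ and $3142$.

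Several ideas come from elsewhere. We use a form of the decomposition of Guillemot and Marx \cite{GM}, and like them we follow connected sets of its parts through time; see also \cite{GPPT}. Stopping at maximal parts that are easy to colour is familiar from the proof that graphs of bounded twin-width are $\chi$-bounded \cite{TWW3}. Record classes are modelled on Colcombet's forward Ramseyan splits \cite{Col}, and Lemma~\ref{lem-ramsey} is an iterated tree Ramsey theorem in the style of Deuber \cite{Deu}. Two modified copies of a pattern placed side by side, as in Lemma~\ref{lem-tau}, also appear in work on saturation of matrices \cite{Ber}.

\section{Terminology, notation and basic observations}

We regard a permutation as a finite set of points in the plane, no two on a horizontal or vertical line. The \emph{position} of one point relative to another is one of five things: equal, north-east, north-west, south-east or south-west. These positions determine the pattern of a set of points. A \emph{class} is a set of permutations closed under taking patterns, and all our classes contain the permutation $1$. The class of permutations avoiding $\pi$ is $\Av(\pi)$, and we put $\I=\Av(21)$ and $\D=\Av(12)$.

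An \emph{interval} is a set of points that is consecutive both horizontally and vertically. A permutation is \emph{simple} if it has no proper interval of size at least two. The \emph{inflation} $\sigma[\tau_1,\dots,\tau_m]$ replaces the points of $\sigma$ by intervals with patterns $\tau_1,\dots,\tau_m$, which may be empty. In particular $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$. We write $\X[\Y]$ for the class of inflations of members of $\X$ by members of $\Y$, and $\langle\Pi\rangle$ for the least inflation-closed class containing $\Pi$. The simple members of $\langle\Pi\rangle$ are the simple patterns of members of $\Pi$.

Let $A$ be a set of classes. A class $\X$ is \emph{$A$-splittable} if there are $\C_1,\dots,\C_r\in A$, repetitions allowed, such that each member of $\X$ has an $r$-colouring whose $i$th colour has its pattern in $\C_i$ for all $i$. A class is \emph{splittable} if it is splittable over the set of its proper subclasses. Two colours always suffice here, and inflation-closed classes are unsplittable \cite{JV}. Intersecting each $\C_i$ with $\X$ gives the following.

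\begin{observation}\label{obs-prime}
If $\X$ is unsplittable and $A$-splittable, then $\X$ is contained in a member of $A$.
\end{observation}

\subsection{Sequences of grids}

A \emph{grid} on a permutation $\sigma$ divides it into nonempty rows and columns. A \emph{$d$-sequence} for $\sigma$ is a sequence of grids, indexed by \emph{times} $0,\dots,\ell$, with these properties. The first grid has one cell. Each later grid arises from the previous one by dividing one row or one column in two. In the last grid each point has its own row and column. At all times, each row and each column has at most $d$ nonempty cells.

The next lemma is essentially due to Guillemot and Marx \cite{GM}.

\begin{lemma}\label{lem-grid}
For each permutation $\alpha$ there is a $d$ such that every nonempty $\sigma\in\Av(\alpha)$ has a $d$-sequence.
\end{lemma}

\begin{proof}
By the Marcus--Tardos theorem \cite{MT}, there is an integer $c\ge1$ such that any grid on an $\alpha$-avoiding permutation, with at most $a$ rows and at most $a$ columns, has at most $ca$ nonempty cells. Put $d=3c$ and construct the sequence backwards. Suppose that the current grid has $a\ge2$ rows and, by symmetry, at most $a$ columns. There are at least $a/3$ disjoint pairs of adjacent rows, so one pair has at most $d$ nonempty cells. Unite these two rows. No column gains a nonempty cell.
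\end{proof}

\section{Record classes}

Let $W_k$ be the set of words over $[k]=\{1,\dots,k\}$, so that $W_0$ contains only the empty word. Let $W_k^N$ be the set of those of length at most $N$. The \emph{record word} $\rec(w)$ consists of the letters of $w$ that exceed all earlier letters; for instance $\rec(212413)=24$. Given words $v$ and $w$, write $v=cv'$ and $w=cw'$ with $c$ as long as possible. The \emph{type} of the pair is
\[
\tp(v,w)=(\rec(v'),\rec(w')).
\]
There are finitely many types in $W_k$, and the type shows whether $v=w$. A \emph{copy} of $F\subseteq W_k$ is the image of a type-preserving map $F\to W_k$. For example, $cF$ is a copy of $F$ for every word $c$.

A \emph{record map of rank $k$} is a map $f\colon W_k\to\mathbb R^2$, not necessarily injective, such that distinct points of the image differ in both coordinates, and the position of $f(v)$ relative to $f(w)$ depends only on $\tp(v,w)$. The patterns of the finite subsets of the image form a \emph{record class of rank $k$}. This class is determined by the \emph{table} of $f$, which lists the position belonging to each type. So there are finitely many record classes of each rank.

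For example, label the points of a permutation $\alpha$ by $0,\dots,k$. To compare two words, find the first letters at which they differ, reading the end of a word as $0$, and compare the points of $\alpha$ with those labels. From $12$ and $21$ we get $\I$ and $\D$. From $132$, with its first point labelled $0$, we get $\Av(213)$. For an example in which later records matter, let $k=2$ and place the words $1^i$ in an increasing sequence. Above all of them put an increasing sequence of boxes, the $i$th lying horizontally between $1^i$ and $1^{i+1}$. Place the words $1^i2v$ in the $i$th box by repeating the construction.

\begin{observation}\label{obs-finite}
Any set of $m$ words in $W_k$ has a copy in $W_k^{(m-1)k}$. Consequently one can list the tables of all record maps of rank $k$, and decide which of their classes contain a given permutation.
\end{observation}

\begin{proof}
The given words and their pairwise longest common prefixes form a tree of depth at most $m-1$, with edges labelled by nonempty words. Delete the prefix common to all the words, and replace each label by its record word. Types are unchanged, because $\rec$ preserves first letters and $\rec(uv)=\rec(\rec(u)\rec(v))$. A table comes from a record map exactly when it defines two total preorders, horizontal and vertical, on the countable set $W_k$. This is a condition on triples, so it can be checked in $W_k^{2k}$.
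\end{proof}

We can view $W_k$ as a tree of copies of $W_{k-1}$. If $u,u'\in W_{k-1}$ and $\tp(u,u')=(a,b)$, then for all $v,v'\in W_k$,
\begin{equation}\label{eq-types}
\begin{gathered}
\tp(u,u'kv')=(a,bk),\qquad \tp(ukv,u')=(ak,b),\\
\tp(ukv,u'kv')=\begin{cases}(ak,bk)&\text{if }u\ne u',\\ \tp(v,v')&\text{if }u=u'.\end{cases}
\end{gathered}
\end{equation}
For $E\subseteq W_{k-1}$, put $E^{(0)}=\emptyset$ and $E^{(h+1)}=E\cup EkE^{(h)}$. Every finite subset of $W_k$ lies in some $E^{(h)}$ with $E$ finite. By \eqref{eq-types}, a copy of $E$ in $W_{k-1}$, together with a copy of $E^{(h)}$ in $ukW_k$ for each of its words $u$, is a copy of $E^{(h+1)}$.

\begin{lemma}\label{lem-ramsey}
For every finite $F\subseteq W_k$ and every $r$ there is a finite $F'\subseteq W_k$ such that:
\begin{itemize}
\item[(a)] every $r$-colouring of $F'$ has a monochromatic copy of $F$;
\item[(b)] for every $r$-colouring of $F'\times F'$, there is a copy of $F$ in $F'$ on which the colour of a pair depends only on its type.
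\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. We may assume that $F=E^{(h)}$, and we may treat the two parts separately.

For (a), let $E'\subseteq W_{k-1}$ satisfy (a) for $E$. We show by induction on $s=h_1+\dots+h_r$ that every $r$-colouring of $E'^{(s)}$ has, for some $i$, a copy of $E^{(h_i)}$ in colour $i$. This is trivial if some $h_i$ is zero. Otherwise take a monochromatic copy of $E$ in $E'$, say of colour $i$. For each of its words $u$, the set $ukE'^{(s-1)}$ contains a copy of $E^{(h_j)}$ in some colour $j\ne i$, or a copy of $E^{(h_i-1)}$ in colour $i$. If the first case ever occurs we are done. If not, these copies assemble into a copy of $E^{(h_i)}$ in colour $i$.

For (b), let $\theta$ range over the functions from types to colours. We show, by induction on $\sum_\theta h_\theta$, that there is a finite set in which every colouring of pairs has, for some $\theta$, a copy of $E^{(h_\theta)}$ coloured according to $\theta$. Again assume that all $h_\theta$ are positive. Let $G$ be a finite set that works whenever one of them is reduced by one, and let $E'\subseteq W_{k-1}$ satisfy (b) for $E$ with $r^4$ colours.

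Colour the pairs of $E'\cup E'kG'$, where $G'$ is a large finite set. We can find copies $G_u\subseteq ukG'$ of $G$, for $u\in E'$, such that the colour is constant on each of
\[
\{u\}\times G_{u'},\qquad G_u\times\{u'\},\qquad\text{and, if $u\ne u'$,}\quad G_u\times G_{u'}.
\]
Indeed, we can treat these products one at a time, passing to smaller copies by (a). For $G_u\times G_{u'}$, first shrink $G_u$ to a copy of a fixed large set. Then colour each word of $G_{u'}$ by the vector of its colours with $G_u$, and apply (a) to $G_{u'}$ and afterwards to $G_u$. The set $G'$ needed for this depends only on $G$, $E'$ and $r$.

Now give $(u,u')$ its own colour together with these constants, and take a copy of $E$ in $E'$ on which this information depends only on the type. Consider this copy together with its sets $G_u$. By \eqref{eq-types}, a single $\theta$ gives the colours of all its pairs not lying within one $G_u$. Each $G_u$ contains a copy of $E^{(h_{\theta'})}$ coloured by some $\theta'\neq\theta$, or a copy of $E^{(h_\theta-1)}$ coloured by $\theta$. We finish as in (a).
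\end{proof}

\begin{corollary}\label{cor-easy}
Record classes, and unions of increasing sequences of record classes, are unsplittable.
\end{corollary}

\begin{proof}
Any two permutations $\pi,\pi'$ of such a class occur in $f(F)$, for a finite $F$ and a record map $f$ of one of its subclasses. By Lemma~\ref{lem-ramsey}(a), in every $2$-colouring of $f(F')$ one colour contains both $\pi$ and $\pi'$. So the class does not split into two proper subclasses.
\end{proof}

\section{The unsplittable classes}

For the converse we must extract a record class from permutations that need many colours to destroy all monochromatic occurrences of a pattern. We find the letters one at a time, starting with the largest. Each letter separates the pattern into two portions. One portion keeps a placeholder for the other, and placeholders are not coloured. The induction therefore needs several patterns at once, with placeholders, and we first set up a language for this.

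\subsection{Clusters and constraints}

Fix $d$ and a permutation $\pi$ of size $n$, whose points we identify with $[n]$. Let $\sigma$ be a permutation with a $d$-sequence. Constants may depend on $d$ and $n$, but never on $\sigma$.

A \emph{part} at time $t$ is the set of points in a nonempty cell of the $t$th grid. The pairs $(t,P)$, with $P$ a part at time $t$, are the \emph{nodes} of a rooted tree. Each node has at most two children, and the leaves are the points of $\sigma$. Two parts at the same time \emph{touch} if they share a row or a column. Parts that do not touch have a well-defined relative position.

A \emph{cluster} $z$ consists of a nonempty domain $S\subseteq[n]$, a time $t$, and a part $z(i)$ at time $t$ for each $i\in S$, such that these parts are connected under touching. The parts need not be distinct. At most $\Delta=((2d)^n+1)^n$ clusters at time $t$ use any given part. A cluster has an \emph{ancestor} at each time up to its own, obtained by enlarging its parts. A cluster $y$ is \emph{below} $z$ if its domain is contained in that of $z$, its time is no earlier, and $y(i)\subseteq z(i)$ throughout its domain.

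Let $z$ and $z'$ be clusters with disjoint domains, and pass to their ancestors at the earlier of their two times. We call $z$ and $z'$ \emph{compatible} if, for all $i$ and $i'$ in the respective domains, the resulting parts do not touch and have the same relative position as $i$ and $i'$ have in $\pi$. If $z$ is compatible with $z'$, then so is every cluster below $z$.

A \emph{constraint} consists of disjoint nonempty subsets of $[n]$, called \emph{slots}, and for each slot $s$ a \emph{list} of clusters with domain $s$. One or more slots are designated \emph{active}. An active slot must be a singleton whose list consists of clusters at time $\ell$, which we regard as points of $\sigma$. A \emph{solution} $e$ chooses pairwise compatible clusters $e_s$, one from each list. Its \emph{active points} are those chosen at the active slots, and it is a solution \emph{in} $V\subseteq\sigma$ if they all lie in $V$.

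A \emph{system} $\K$ is a finite family of constraints. Slots of different constraints are regarded as different, and $+$ denotes adding constraints to a system. The \emph{excess} of $\K$ is the number of active slots minus the number of constraints. A set is \emph{full} for $\K$ if every constraint of $\K$ has a solution in it. Let $\chi_\K(V)$ be the least number of sets, none of them full, that cover $V$ (or $\infty$ if there is no such cover). It is monotone and subadditive in $V$, and it cannot increase when constraints are added or lists are shortened. If the excess is positive then no single point is full.

A \emph{piece} of a constraint $H$ is a pair $\beta=(B,z)$, where $B$ is a set of slots including an active one, and $z$ is a cluster with domain $\bigcup B$. It is \emph{proper} if $B$ omits an active slot of $H$. It \emph{sits at} $(t,P)$ if $z$ has time $t$ and assigns $P$ to every active slot in $B$. Its ancestors are obtained by taking ancestors of $z$. We also regard $\beta$ as a constraint, whose slots are those in $B$, with their lists restricted to clusters below $z$.

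Finally, let $e$ be a solution of $H$ and let $t$ be a time. Take the slots $s$ for which $e_s$ has time at least $t$, and join two of them if the ancestors of their clusters at time $t$ have touching parts. If a connected component $B$ of this graph contains an active slot, these ancestors combine to give a piece $(B,z)$. We call it a \emph{component of $e$ at time $t$}. The definitions give the following.

\begin{observation}\label{obs-comp}
Let $\beta=(B,z)$ be a piece of $H$ at time $t$.
\begin{itemize}
\item[(a)] If $\beta$ is a component of $e$, then $e$ restricts to a solution of $\beta$, and $z$ is compatible with $e_s$ for all $s\notin B$. Hence replacing $e$ on $B$ by any solution $e'$ of $\beta$ gives a solution of $H$. The components of $e'$ at times from $t$ onwards are components of this new solution.
\item[(b)] A component of a solution of $\beta$ that omits a slot of $B$ has time later than $t$. A component with time later than $t$ defines the same constraint whether it is regarded as a piece of $\beta$ or of $H$.
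\end{itemize}
\end{observation}

\subsection{Two colouring lemmas}

\begin{lemma}\label{lem-colour}
For all $m,c\ge1$ there is a $c'$ with the following property. Let $\K$ be a system of at most $m$ constraints with positive excess, and suppose that $\chi_\K(V)>c'$. Then some solution in $V$ of a constraint of $\K$ has a proper component $\beta$, sitting at a node $(t,P)$, such that $\chi_{\K+\beta}(V\cap P)>c$.
\end{lemma}

\begin{proof}
Call a piece $\beta$ of a constraint of $\K$ \emph{heavy} if it sits at a node $(t,P)$ with $\chi_{\K+\beta}(V\cap P)>c$, and \emph{light} otherwise. Ancestors of heavy pieces are heavy, and pieces at time $\ell$ are light. Assuming that no solution in $V$ has a heavy proper component, we shall bound $\chi_\K(V)$.

Draw an arc from each non-root node to the root. Also, suppose that $p=(t,P)$ is a node and $\beta$ is a light piece at time $t$ that uses $P$ and has a heavy ancestor. Draw an arc from $p$ to its ancestor at the latest time at which the ancestor of $\beta$ is heavy. At most $m\Delta+1$ arcs leave any node. If there is an arc from $p$ to $q$, then there is an arc to $q$ from every node strictly between them, as we see by taking ancestors of $\beta$.

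Let $\Lambda(p)$ be the set of nodes reachable from $p$ along at most $n$ arcs. It is a chain of bounded size, and
\begin{equation}\label{eq-between}
\text{if $q\in\Lambda(p)$ and $p'$ lies between $p$ and $q$, then $q\in\Lambda(p')$.}
\end{equation}
Working from the root, give each node $p$ a label, from a bounded set, that differs from the labels of the other nodes of $\Lambda(p)$. By \eqref{eq-between}, the labels within each $\Lambda(p)$ are all distinct.

For each node $p=(t,P)$ choose a partition $\Q_p$ of $V\cap P$ into boundedly many numbered blocks, as follows. Unless $p$ is a leaf, each block lies within a child of $p$. Also, no block is full for $\K+\beta$ when $\beta$ is a light piece sitting at $p$ or at a child of $p$. A common refinement of boundedly many partitions does this.

\medskip\noindent\textbf{Claim.}
\emph{For each solution $e$ in $V$ there is a node $p(e)$ that belongs to $\Lambda(v)$ for every active point $v$ of $e$, and such that no block of $\Q_{p(e)}$ containing all the active points is full for $\K$.}
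\medskip

If $e$ has no heavy component, take the root. The component of $e$ at time $0$ is a light piece sitting there, and the claim follows. Otherwise let $t<\ell$ be the latest time at which $e$ has a heavy component. By assumption this component contains all the active slots. Let $p(e)$ be the node where it sits. If a block of $\Q_{p(e)}$ contains all the active points, then they lie in one child of $p(e)$, and the component $\beta$ of $e$ at time $t+1$ is a light piece sitting at that child. The block contains a solution of $\beta$, so it is not full for $\K$.

To reach $p(e)$ from $v$, let $p_0$ be the leaf $v$. Suppose that $p_i$ has time later than $t$, and let $\beta_i$ be the component of $e$ at that time containing the slot of $v$. It is light. Its ancestor at time $t$ is a restriction of the heavy component, so is itself heavy. Thus $\beta_i$ gives an arc from $p_i$ to a node $p_{i+1}$ with time at least $t$. If this time is later than $t$, then $\beta_{i+1}$ is light while the ancestor of $\beta_i$ at the same time is heavy. So $\beta_{i+1}$ has strictly more slots than $\beta_i$. We therefore reach $p(e)$ within $n$ steps, and the claim is proved.

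Colour each $v\in V$ by a sequence with one entry for each $q\in\Lambda(v)$, ordered from leaf to root. The entry records the label of $q$, the number of the block of $\Q_q$ containing $v$, and the set of constraints of $\K$ that have a solution in this block. The number of colours is bounded.

Suppose that one colour contains a solution $e_H$ of every $H\in\K$. The labels of all the nodes $p(e_H)$ occur in its sequence. Let $\kappa$ be the last of them to occur, say the label of $p(e_{H_0})$. For any $H$ and any active point $v$ of $e_H$, the node $q\in\Lambda(v)$ labelled $\kappa$ lies in $\Lambda(p(e_H))$ by \eqref{eq-between}. So $q$ does not depend on $v$. The block numbers agree, so $e_H$ is a solution in one block of $\Q_q$, and $H$ is recorded in the entry labelled $\kappa$. This holds for all $H$. But then the active points of $e_{H_0}$ lie in a full block of $\Q_{p(e_{H_0})}$, contrary to the claim. So no colour is full.
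\end{proof}

We need to separate the same portion of a constraint repeatedly. A \emph{height} for a system $\cH$ is a function $h$ from the pieces of its constraints to the nonnegative integers that does not decrease on passing to an ancestor. Given $h$ and a proper piece $\gamma=(B,z)$ of $H\in\cH$, define a constraint $\gamma^*$ as follows. It has the slots of $H$ outside $B$, unchanged, and one further inactive slot $*=\bigcup B$. The list of $*$ consists of the clusters $z'$ below $z$ with this domain and with $h(B,z')=h(B,z)$. Let $\cH_\gamma$ be obtained from $\cH$ by replacing $H$ with the two constraints $\gamma$ and $\gamma^*$. Its excess is one less than that of $\cH$.

\begin{lemma}\label{lem-recur}
For all $m,M,c$ there is a $c'$ with the following property. If $\cH$ is a system of $m$ constraints with positive excess, $h\le M$ is a height for $\cH$, and $\chi_\cH(\sigma)>c'$, then $\chi_{\cH_\gamma}(\sigma)>c$ for some proper piece $\gamma$.
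\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples $(\sigma,\cH,h)$ in which $\chi_\cH(\sigma)\to\infty$, while $\chi_{\cH_\gamma}(\sigma)\le c$ for all proper pieces $\gamma$. In this proof, each set, node, piece or system is chosen in every example of some infinite subsequence. Any choice may pass to a further subsequence, so bounded integers may be taken to be constant. All systems will have boundedly many constraints and will include $\cH$.

Call $(V,\K)$ \emph{large} if $\chi_\K(V)\to\infty$. A large pair has two properties.
\begin{itemize}
\item[(L1)] If $V$ is the union of boundedly many sets $V_i$, then some $(V_i,\K)$ is large.
\item[(L2)] If every full subset of $V$ contains a solution of one of boundedly many constraints $\beta_i$, then some $(V,\K+\beta_i)$ is large.
\end{itemize}
The first is subadditivity. The second holds because a common refinement gives $\chi_\K(V)\le\prod_i\chi_{\K+\beta_i}(V)$.

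For a large pair $(V,\K)$, a \emph{fragment} of $H\in\K$ is a component $\beta$ of a solution of $H$ in $V$ that sits at a node $(t,P)$ with $(V\cap P,\K+\beta)$ large. By Lemma~\ref{lem-colour}, some constraint of $\K$ has a proper fragment. Call $H$ \emph{solid} for $(V,\K)$ if each of its fragments, on any subsequence, contains all its slots. Solidity persists when $V$ shrinks.

A \emph{state} consists of a node $(t,P)$, a set $V\subseteq P$, and a set $\Gamma$ of proper pieces of constraints of $\cH$, all sitting at $(t,P)$, such that $(V,\cH+\Gamma)$ is large and each member of $\Gamma$ is solid for this pair. The root, with $V=\sigma$ and $\Gamma=\emptyset$, gives a state, and always $|\Gamma|\le m\Delta$. Choose a state with $|\Gamma|$ greatest and, subject to this, with $\sum_{\gamma\in\Gamma}h(\gamma)$ least. By (L1) and our assumption, we may shrink $V$ so that
\begin{equation}\label{eq-notfull}
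\text{$V$ is not full for any $\cH_\gamma$ with $\gamma\in\Gamma$.}
\end{equation}

Among the proper fragments for $(V,\cH+\Gamma)$ choose one, $\beta$, with the fewest slots. The members of $\Gamma$ are solid, so $\beta$ is a component of a solution $e$ in $V$ of some $H\in\cH$. Let $\beta$ sit at $(t',P')$. Since $\beta$ is proper and all active points of $e$ lie in $P$, we have $t'>t$ and $P'\subseteq P$. Put $V'=V\cap P'$. Then $\beta$ is solid for $(V',\cH+\Gamma+\beta)$. Indeed, by Observation~\ref{obs-comp}, a fragment of $\beta$ with fewer slots would be a proper fragment of $H$ for $(V,\cH+\Gamma)$.

Consider each $\gamma\in\Gamma$ in turn. Every solution of $\gamma$ in $V'$ has a component sitting at $(t',P')$, and at most $\Delta$ pieces arise in this way. By (L2) we can add one of them, $\gamma'$, to the system while keeping it large on $V'$. Then $\gamma'$ is a fragment of $\gamma$ for $(V,\cH+\Gamma)$. So it has all the slots of $\gamma$, and $\gamma$ is its ancestor at time $t$. In particular the pieces $\gamma'$ are distinct.

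Let $\Gamma'=\{\beta\}\cup\{\gamma':\gamma\in\Gamma\}$. The pair $(V',\cH+\Gamma')$ is large, and every set full for $\cH+\Gamma'$ is full for $\cH+\Gamma+\beta$. With Observation~\ref{obs-comp}(b), this shows that a fragment violating the solidity of $\gamma'$ or $\beta$ for this pair would violate the solidity already known for $\gamma$ or $\beta$. So $(t',P')$, $V'$ and $\Gamma'$ form a state.

By the maximality of $|\Gamma|$ we have $\beta=\gamma'$ for some $\gamma\in\Gamma$. By the minimality of the sum, $h(\beta)=h(\gamma)$. Now Observation~\ref{obs-comp}(a) shows that the cluster of $\beta$, together with the values of $e$ outside $\beta$, is a solution of $\gamma^*$ in $V$. Since $(V,\cH+\Gamma)$ is large, $V$ is eventually full for $\cH+\Gamma$. It is therefore full for $\cH_\gamma$, contradicting \eqref{eq-notfull}.
\end{proof}

\subsection{Finding a record class}

Let $\cH$ be a system of excess $k$. An \emph{addressing} $x$ assigns to each slot $s$ a word $x_s\in W_k$ of length less than $2^k$. A \emph{model} of $\cH$ on $F\subseteq W_k$, with addressing $x$, consists of a map $f_s$ from $F$ to the list of $s$, for each slot $s$, such that:
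\begin{itemize}
\item all active slots of the system have the same map $F\to\sigma$;
\item if $s\ne s'$ are slots of the same constraint and $\tp(w,w')=\tp(x_s,x_{s'})$, then $f_s(w)$ and $f_{s'}(w')$ are compatible.
\end{itemize}

\begin{lemma}\label{lem-model}
For all $k,m,N$ there is a $c$ such that every system $\cH$ of $m$ constraints, with excess $k$ and $\chi_\cH(\sigma)>c$, has a model on $W_k^N$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, take $c=m$. Some single point is then full, since otherwise we could colour each point by a constraint having no solution at it. The solutions at this point form a model.

Let $k\ge1$ and $E=W_{k-1}^N$, so that $W_k^N\subseteq E^{(N+1)}$. For an addressing $x$ and a piece $\gamma=(B,z)$, let $h_x(\gamma)$ be the greatest $j\le N+1$ for which $\cH$ has a model on $E^{(j)}$, with addressing $x$, in which all values of the maps $f_s$ with $s\in B$ are below $z$. Each $h_x$ is a height, and $h=\sum_xh_x$ is a bounded height. If $c$ is large enough, Lemma~\ref{lem-recur} and induction give a proper piece $\gamma=(B,z)$ such that $\cH_\gamma$ has a model $(g_s)$ on $E$. Let $y$ be its addressing, and define an addressing of $\cH$ by
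\[
x_s=y_*\,k\,y_s\quad(s\in B),\qquad x_s=y_s\quad(s\notin B).
\]
Put $j=h_x(\gamma)$. If $j=N+1$ we are done, so suppose that $j\le N$.

For $u\in E$, the piece $(B,g_*(u))$ has $\gamma$ as an ancestor and has the same value of $h$. It therefore has the same value of $h_x$. Take a model $(f^u_s)$ on $E^{(j)}$ witnessing this, and define maps on $E^{(j+1)}$ by
\[
f_s(u)=g_s(u),\qquad f_s(ukv)=f_s^u(v)\qquad(u\in E,\ v\in E^{(j)}).
\]
The active slots all have the same map. To check compatibility, let $s\ne s'$ be slots of one constraint of $\cH$, and let $\tp(w,w')=\tp(x_s,x_{s'})$. If $w$ and $w'$ share a prefix $uk$, use the model $f^u$. Otherwise \eqref{eq-types} leaves two cases, up to exchanging $s$ and $s'$.

If both or neither of $s,s'$ lie in $B$, the type is $\tp(y_s,y_{s'})$, which does not involve $k$. Then $w,w'\in E$, and we use the model $g$.

If $s\notin B$ and $s'\in B$, then $w\in E$ and $w'=ukv$ with $\tp(w,u)=\tp(y_s,y_*)$. So $g_s(w)$ is compatible with $g_*(u)$, and hence with $f^u_{s'}(v)$, which is below $g_*(u)$.

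Thus $(f_s)$ is a model on $E^{(j+1)}$. Its values on $B$ are below $z$, contradicting the definition of $j$.
\end{proof}

\begin{theorem}\label{thm-dich}
Let $\Pi=\{\pi_1,\dots,\pi_m\}$ be a set of nonempty permutations, and let $k=\sum_i(|\pi_i|-1)$. A class $\X$ fails to be $\{\Av(\pi_1),\dots,\Av(\pi_m)\}$-splittable if and only if there is a record class $\Y$ of rank $k$ with $\Pi\subseteq\Y\subseteq\X$.
\end{theorem}

\begin{proof}
Such a $\Y$ prevents a splitting, by Corollary~\ref{cor-easy} and Observation~\ref{obs-prime}. Conversely, suppose that there is no splitting. If $\X$ contains all permutations, replace it by the unsplittable class $\langle\Pi\rangle$. Lemma~\ref{lem-grid} now provides $d$-sequences throughout $\X$.

Let $\pi=\pi_1\oplus\dots\oplus\pi_m$. For $\sigma\in\X$, form a system $\cH$ with one constraint for each summand. Its slots are the points of that summand, all active, and each list is the whole of $\sigma$. The solutions of the $i$th constraint are the occurrences of $\pi_i$. The excess is $k$, and $\chi_\cH(\sigma)$ is unbounded on $\X$.

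By Lemma~\ref{lem-model}, for every $N\ge2^k$ we get a $\sigma\in\X$ and a model on $W_k^N$. Let $f\colon W_k^N\to\sigma$ be the map at its active slots. It sends the addresses of the $i$th constraint to an occurrence of $\pi_i$. Composing with a type-preserving map takes models to models. So, by starting with a larger $N$ and applying Lemma~\ref{lem-ramsey}(b), we may assume that the position of $f(v)$ relative to $f(w)$ depends only on $\tp(v,w)$. One table occurs for infinitely many $N$. It defines two total preorders on $W_k$, so it is the table of a record map. The class of this map contains $\Pi$ and is contained in $\X$.
\end{proof}

The characterisation now follows.

\begin{theorem}\label{thm-main}
For any permutation class $\C$, the following are equivalent:
\begin{itemize}
\item[(a)] $\C$ is unsplittable;
\item[(b)] every finite subset of $\C$ lies in a record class contained in $\C$;
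\item[(c)] $\C$ is the union of a sequence $\Y_1\subseteq\Y_2\subseteq\dotsb$ of record classes.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by the proof of Corollary~\ref{cor-easy}. Assume (a). The class consisting of $1$ and the empty permutation is a record class, and every other finite class is splittable. So we may list the nonempty members of $\C$ as $\pi_1,\pi_2,\dotsc$. Let $R_m$ be the finite set of record classes of rank $\sum_{i\le m}(|\pi_i|-1)$ that contain $\pi_1,\dots,\pi_m$ and lie in $\C$. By Observation~\ref{obs-prime} and Theorem~\ref{thm-dich}, $R_m$ is nonempty. Each member of $R_{m+1}$ is unsplittable, so for the same reason it contains a member of $R_m$. K\"onig's lemma gives an increasing sequence with $\Y_m\in R_m$, and its union is $\C$.
\end{proof}

We also obtain finitely many obstructions to a prescribed splitting, with no hypothesis on the class being split.

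\begin{theorem}\label{thm-obs}
Let $A=\{\C_1,\dots,\C_m\}$, where $\C_i$ has a finite nonempty basis whose longest element has size $n_i$. Let $B$ be the finite set of record classes of rank at most $\sum_i(n_i-1)$ that lie in no member of $A$. A class $\X$ is $A$-splittable if and only if it has no subclass in $B$. If $\X$ is finitely based, this can be decided from the bases.
\end{theorem}

\begin{proof}
Necessity follows from Corollary~\ref{cor-easy} and Observation~\ref{obs-prime}. Suppose that $\X$ has no subclass in $B$. For each choice of one basis element from every $\C_i$, Theorem~\ref{thm-dich} colours the members of $\X$ with boundedly many colours so that no colour contains all the chosen patterns. In the common refinement of these colourings, each colour lies in some $\C_i$. For the last statement, Observation~\ref{obs-finite} lets us test whether a record class lies in a finitely based class.
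\end{proof}

For example, a class is $\Sep$-splittable exactly when all its record subclasses of rank at most three consist of separable permutations.

\section{Principal classes}

The patterns not covered by \cite{JV} are those that are neither simple nor sum- or skew-decomposable. To deal with them we use the following consequence of Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-dup}
Let $\C$ be unsplittable, and let $T$ be a set of at least two points of some $\tau\in\C$. Then $T$, regarded as a permutation, has a nonempty proper interval $B$ with the following property. For each $x\in B$ there is a $\tau^+\in\C$ extending $\tau$, and a set $T'\subseteq\tau^+$ with the same pattern as $T$, such that for every $y\in T'$ some embedding of $\tau$ in $\tau^+$ sends $x$ to $y$ and fixes each point of $T\setminus B$.
\end{lemma}

\begin{proof}
Place $\tau$ in the image of a record map $f$ whose class lies in $\C$, and identify each point of $\tau$ with one word mapped to it. Write $T=cT_0$, where $c$ is the longest common prefix of $T$. Let $j$ be the greatest letter used in $T_0$. Choose a prefix $a=cuj$ of a word in $T$, and let $B$ consist of the words of $T$ that begin with $a$. Then $B\ne T$ by the choice of $c$. If $w$ does not begin with $a$, then $\tp(w,av)$ is the same for all $v\in W_j$, since $a$ ends in $j$. So $B$ is an interval of $T$.

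Write each word of $\tau$ beginning with $a$ as $avv^+$, where $v\in W_j$ is as long as possible. Let $F$ be the set of these words $v$. If $e\colon F\to W_j$ preserves types, then so does the map on $\tau$ that sends $avv^+$ to $a\,e(v)\,v^+$ and fixes all other words. This is because $a$ ends in $j$, and $v^+$ is empty or starts with a letter greater than $j$.

Let $x=av_0$. Colour a word of $W_j$ red if it equals $e(v_0)$ for some such $e$, and blue otherwise. Lemma~\ref{lem-ramsey}(a) gives a monochromatic copy of $F\cup T_0$, which must be red. So there is a red copy $Y$ of $T_0$. Take $T'=f(aY)$, and let $\tau^+$ consist of $\tau$ and one suitable image of $\tau$ for each word of $Y$.
\end{proof}

\begin{lemma}\label{lem-T}
Let $\rho$ be skew-indecomposable, of size $r\ge2$. There is a permutation $T$, divided by a vertical line into a left part $T_1$ and a right part $T_2$, such that:
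\begin{itemize}
\item[(a)] $T_1$ and $T_2$ avoid $\rho$, and neither is an interval of $T$;
\item[(b)] every pattern of $T$ that is both sum- and skew-indecomposable is a pattern of $\rho$;
\item[(c)] if $x\neq x'$ lie in the same $T_i$, then $T$ has a point $y$ and an occurrence of $\rho$ whose points all have the same position relative to $y$ as $x'$ has relative to $x$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\rho$ has an inversion, let $\rho'=1\oplus\rho\oplus1$ and draw the line between the two points of an inversion. If $\rho$ is increasing, let $\rho'$ be increasing of size $2r-2$ and draw the line in the middle. In both cases the two sides of $\rho'$ avoid $\rho$, having too few inversions or too few points. Put $T=1\ominus\rho'\ominus1$.

Since $\rho$ is skew-indecomposable, $T_1$ and $T_2$ avoid it. The first two and last two points of $T$ form $4231$, with the line in the middle, and this completes (a). Part (b) is clear. If $\rho\ne12$, then $T$ contains $1\oplus\rho$, $\rho\oplus1$, $1\ominus\rho$ and $\rho\ominus1$, which gives (c). If $\rho=12$, then $T$ contains the last two of these. They suffice because $T_1$ and $T_2$ are decreasing.
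\end{proof}

Let $\pi$ be neither simple nor sum- or skew-decomposable. Choose a maximal proper interval $\rho$ of size at least two, and let $K=\pi\setminus\rho$. The points of $K$ lie in the four quadrants around $\rho$. They are not confined to two opposite quadrants, since $\pi$ is indecomposable. After a symmetry we may therefore assume that there are points below $\rho$ both on its left and on its right. After a reversal if necessary, $\rho$ is also skew-indecomposable. Take $T$ from Lemma~\ref{lem-T}.

\begin{lemma}\label{lem-tau}
There is a $\pi$-avoiding permutation $\tau=K_1\cup K_2\cup T$ in which each $K_i\cup T_i$ is a copy of $\pi$ with the interval $\rho$ replaced by $T_i$.
\end{lemma}

\begin{proof}
Place $K_1\cup T_1$ entirely to the left of $K_2\cup T_2$. We must decide how they interleave vertically.

Let $b+1$ be the least value in $\rho$. Let $a$ be greatest such that the values $a,\dots,b$ include points on both sides of $\rho$. Divide the values of $K$ into \emph{bands}: one band is $\{a,\dots,b\}$ and the rest are singletons. For a band $J$, let $J^+$ be the pattern formed in $\pi$ by $J$ and the next value in the direction of $\rho$. Each $J^+$ is sum- or skew-decomposable. This is trivial for singleton bands. For the long band, the value $a$ is leftmost or rightmost among $a,\dots,b+1$.

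Give $\tau$ one horizontal strip for each band, in the same order, and a strip for $T$ in place of $\rho$. The strip of $J$ contains the two copies of $J$. Arrange them as a skew sum if $J^+$ is sum-decomposable, and as a sum otherwise. This strip avoids $J^+$, since an occurrence would have to lie within one copy of $J$.

Suppose that $\varphi$ embeds $\pi$ in $\tau$. Let $J$ be a band below $\rho$ whose least value is sent to the strip of $J$ or higher. Then the value following $J$ is sent strictly above that strip, because the strip avoids $J^+$. By induction from the bottom, the least value of $\rho$ is sent to the strip of $T$ or higher. The same argument from the top now gives $\varphi(\rho)\subseteq T$.

By Lemma~\ref{lem-T}(a), $\varphi(\rho)$ meets both $T_1$ and $T_2$. Hence the image of $\varphi$ lies in $L\cup T\cup R$, where $L$ is the part of $K_1$ to the left of $T_1$, and $R$ is the part of $K_2$ to the right of $T_2$. In this set $T$ is an interval. So $\varphi^{-1}(T)$ is an interval of $\pi$ containing $\rho$. It is proper by Lemma~\ref{lem-T}(b), so it equals $\rho$. By counting, each point to the left of $\rho$ is sent to its own copy in $K_1$, and each point to the right of $\rho$ to its own copy in $K_2$.

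The values $a$ and $b$ lie on opposite sides of $\rho$. If $a$ is on the left, the strip of the long band is a skew sum, with the copy in $K_1$ on top. If $a$ is on the right, the strip is a sum, with the copy in $K_2$ on top. In both cases $a$ is sent above $b$, a contradiction.
\end{proof}

For example, if $\pi=24513$ then $T=4231$ and $\tau=5\;10\;8\;1\;6\;3\;9\;7\;2\;4$.

\begin{theorem}\label{thm-principal}
Let $|\pi|\ge2$. The class $\Av(\pi)$ is unsplittable if and only if $\pi$ is simple or $\pi\in\{132,213,231,312\}$.
\end{theorem}

\begin{proof}
Jel\'inek and Valtr \cite{JV} proved that the listed classes are unsplittable, and that $\Av(\pi)$ is splittable for every sum-decomposable $\pi$ other than $12$, $132$ and $213$. By symmetry it remains to consider $\pi$ as in Lemma~\ref{lem-tau}.

Suppose that $\Av(\pi)$ is unsplittable, and apply Lemma~\ref{lem-dup} to $\tau$ and $T$. The interval $B$ is neither $T_1$ nor $T_2$, so some $T_i$ contains points $x\in B$ and $x'\notin B$. Take $\tau^+$ and $T'$ for this $x$. The position of $x'$ relative to every point of $T'$ is its position relative to $x$. By Lemma~\ref{lem-T}(c), there is therefore a $y\in T'$ such that the rectangle with opposite corners $y$ and $x'$ has an occurrence of $\rho$ in its interior.

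Embed $\tau$ in $\tau^+$ so that $x$ goes to $y$ and $x'$ is fixed. Both corners, and hence all points of the rectangle, are placed relative to the image of $K_i$ as $\rho$ is relative to $K$. So $\tau^+$ contains $\pi$, a contradiction.
\end{proof}

\section{Classes with finitely many simple permutations}

When there are only finitely many simple permutations, ordinary inflations suffice and no unions are needed. Let $\V$ be an inflation-closed class with finitely many simple permutations. Let $\sigma$ be a permutation with a point $q$ such that $\sigma-q\in\V$. Define $\G(\V,\sigma,q)$ to be the least class $\G$ such that $\V[\G]\subseteq\G$, and such that inflating the points of $\sigma$ other than $q$ by members of $\G$ always gives a member of $\G$. We call such classes \emph{basic}. If $\sigma\in\V$ then $\G=\V$.

We can always take $\sigma$ to be simple. Indeed, let $J$ be a proper interval of size at least two. If $q\notin J$, then $J\in\V$, and contracting $J$ to a point does not change the class. If $q\in J$, then contracting $J$ gives a member of $\V$, and replacing $\sigma$ by $J$ does not change the class. It follows that a class with finitely many simple permutations has only finitely many basic subclasses.

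\begin{lemma}\label{lem-basic}
Basic classes are unsplittable.
\end{lemma}

\begin{proof}
We may assume that $|\sigma|\ge2$, since otherwise $\G=\V$. Choose $\eta\in\V$ containing all simple members of $\V$. Let $\gamma_0$ be empty, and obtain $\gamma_{h+1}$ by inflating each point of $\sigma$ other than $q$ by $\eta[\gamma_h,\dots,\gamma_h]$. Then $\G$ consists of the patterns of the $\gamma_h$.

It suffices to show that every red-blue colouring of $\gamma_{a+b}$ has a red $\gamma_a$ or a blue $\gamma_b$. This is trivial if $ab=0$. Otherwise suppose that the outermost point $q$ is red and that there is no blue $\gamma_b$. By induction each constituent $\gamma_{a+b-1}$ has a red $\gamma_{a-1}$. Together with $q$ these form a red $\gamma_a$.
\end{proof}

\begin{theorem}\label{thm-simples}
A class with finitely many simple permutations is unsplittable if and only if it equals $\G_1[\G_2[\dotsb[\G_r]\dotsb]]$ for some basic classes $\G_1,\dots,\G_r$.
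\end{theorem}

\begin{proof}
If $\X$ and $\Y$ are unsplittable then so is $\X[\Y]$ \cite{AJ}. With Lemma~\ref{lem-basic}, this gives one direction.

Let $\C$ be unsplittable with finitely many simple permutations. Such a class is well-quasi-ordered \cite{AA}, so its subclasses satisfy the descending chain condition. We may thus assume the theorem for its proper subclasses. The chain condition also shows that every subclass splits into finitely many unsplittable subclasses of itself.

Let $\sigma\in\C$ be simple of size $m\ge2$. The tuples in $\C^m$ that inflate $\sigma$ to a member of $\C$ form a down-set, whose complement has finitely many minimal elements. The down-set is therefore a finite union of products of down-sets of $\C$. So there are finitely many \emph{rules} $\sigma[\Y_1,\dots,\Y_m]\subseteq\C$, with each $\Y_i$ a subclass of $\C$, such that every member of $\C$ of size at least two is obtained from some rule using nonempty blocks. Call the $i$th place of a rule \emph{recursive} if $\Y_i=\C$, and \emph{terminal} otherwise.

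Let $\V$ consist of the permutations all of whose inflations by members of $\C$ lie in $\C$. It is an inflation-closed subclass of $\C$, and it contains the pattern of the recursive places of each rule.

Decompose a member of $\C$ by a rule, and continue inside the blocks at recursive places. Each point ends either as a singleton that is left over, or in a block at a terminal place of some rule. Use one colour for the first outcome, and one colour for each terminal place of each rule. The first colour has its pattern in $\V$.

Consider the colour of a terminal place $q$, with class $\Y\neq\C$. Let $\sigma'$ be the pattern formed by $q$ and the recursive places of its rule, and put $\G=\G(\V,\sigma',q)$. Induction along the decomposition shows that this colour has its pattern in $\G[\Y]$. Moreover $\G[\Y]\subseteq\C$, because the permutations whose inflations by $\Y$ all lie in $\C$ form a class with both closure properties defining $\G$.

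Since $\C$ is unsplittable, it equals $\V$ or one of these classes $\G[\Y]$. In the first case it is basic. In the second, split $\Y$ into unsplittable subclasses $\Y'_1,\dots,\Y'_s$. Colouring block by block splits $\C$ into its subclasses $\G[\Y'_i]$. So $\C=\G[\Y'_i]$ for some $i$, and the theorem for $\Y'_i$ completes the proof.
\end{proof}

\begin{corollary}
The unsplittable subclasses of $\langle2413\rangle$ are the iterated inflations of
\[
\I,\ \D,\ \Av(132),\ \Av(213),\ \Av(231),\ \Av(312),\ \Sep,\ \langle2413\rangle
\]
and the four classes $\G(\Sep,2413,q)$, the empty product being $\Av(12,21)$. For $\langle2413,3142\rangle$, add $\langle3142\rangle$, $\langle2413,3142\rangle$ and the twelve classes
\[
\G(\Sep,3142,q),\qquad \G(\langle2413\rangle,3142,q),\qquad \G(\langle3142\rangle,2413,q).
\]
\end{corollary}

\begin{proof}
The inflation-closed subclasses are all listed. In any other basic subclass we may take $\sigma$ simple and not in $\V$. If $|\sigma|=2$, then $\V$ is $\Av(12,21)$, $\I$ or $\D$, and we obtain the first six classes. If $|\sigma|=4$, then $\sigma-q$ contains both $12$ and $21$, so $\V\supseteq\Sep$, and we obtain the remaining ones.
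\end{proof}

Restricting to proper subclasses of $\Sep$ recovers the main theorem of \cite{AJ}.

\section{Concluding remarks}

The unions in Theorem~\ref{thm-main} cannot be omitted. By the proof of Observation~\ref{obs-finite}, a member of size $m$ of a record class is determined by a tree with fewer than $2m$ nodes and edge labels from a fixed finite set. Record classes therefore grow at most exponentially, whereas the class of all permutations is unsplittable.

The proof of Lemma~\ref{lem-recur} uses subsequences, so we have no explicit bound on the number of colours in Theorem~\ref{thm-dich}. Good bounds would be useful in estimating growth rates.

By Theorem~\ref{thm-obs}, we can confirm that a finitely based class $\C$ is splittable by searching for $\pi,\pi'\in\C$ such that $\C$ is $\{\Av(\pi),\Av(\pi')\}$-splittable. Theorem~\ref{thm-principal} settles the matter when the basis has one element, but in general we do not know when the search may be abandoned.

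\begin{question}
Is there an algorithm that decides, from a finite basis, whether a class is splittable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} M.~H. Albert and M.~D. Atkinson, Simple permutations and pattern restricted permutations, \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{AJ} M. Albert and V. Jel\'inek, Unsplittable classes of separable permutations, \emph{Electron. J. Combin.} 23(2) (2016), P2.49.

\bibitem{Ber} B.~A. Berendsohn, An exact characterization of saturation for permutation matrices, \emph{Combin. Theory} 3(1) (2023).

\bibitem{TWW3} \'E. Bonnet, C. Geniet, E.~J. Kim, S. Thomass\'e and R. Watrigant, Twin-width III: Max Independent Set, Min Dominating Set, and Coloring, \emph{Proc. ICALP 2021}.

\bibitem{CJS} A. Claesson, V. Jel\'inek and E. Steingr\'imsson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012), 1680--1691.

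\bibitem{Col} T. Colcombet, A combinatorial theorem for trees, \emph{Proc. ICALP 2007}, 901--912.

\bibitem{Deu} W. Deuber, A generalization of Ramsey's theorem for regular trees, \emph{J. Combin. Theory Ser. B} 18 (1975), 18--23.

\bibitem{GPPT} J. Gajarsk\'y, M. Pilipczuk, W. Przybyszewski and S. Toru\'nczyk, Twin-width and types, \emph{Proc. ICALP 2022}.

\bibitem{GM} S. Guillemot and D. Marx, Finding small patterns in permutations in linear time, \emph{Proc. SODA 2014}, 82--101.

\bibitem{JO} V. Jel\'inek and M. Opler, Splittability and 1-amalgamability of permutation classes, \emph{Discrete Math. Theor. Comput. Sci.} 19(2) (2017), \#4.

\bibitem{JV} V. Jel\'inek and P. Valtr, Splittings and Ramsey properties of permutation classes, \emph{Adv. in Appl. Math.} 63 (2015), 41--67.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

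\bibitem{Vsurvey} V. Vatter, Permutation classes, in \emph{Handbook of Enumerative Combinatorics}, CRC Press, 2015, 753--833.

\bibitem{VEH} V. Vatter, An Erd\H{o}s--Hajnal analogue for permutation classes, \emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016), \#4.

\end{thebibliography}

\end{document}
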